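\documentclass[12pt, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{An elementary classification of almost rational automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$. For perfect $k$, Bleher, Chinburg, Poonen and Symonds determined up to conjugacy the automorphisms of $k[[t]]$ of order $p^n>p$ for which the orbit of $t$ generates an Artin--Schreier extension of $k(t)$. We give a short proof of their theorem that uses no class field theory, no genus estimates and no theory of elliptic curves. The proof also applies when $k$ is imperfect.
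\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. Write $\Aut(k[[t]])$ for the group of $k$-algebra automorphisms of $k[[t]]$, and put $\wp(x):=x^p-x$. This group has elements of order $p^n$ for every $n$, but few of them are known in closed form. Klopsch~\cite{klopsch} gave formulas for the conjugacy classes of order $p$, and Chinburg and Symonds~\cite{CS} gave a formula for an element of order~$4$. Bleher, Chinburg, Poonen and Symonds~\cite[Theorem~1.2]{BCPS} then showed that the latter example is essentially the only one of its kind. The subject of this paper is a simpler proof of that theorem. We do not treat the second topic of~\cite{BCPS}, the extra automorphisms of Harbater--Katz--Gabber curves.

\subsection{Almost rational automorphisms}

For $\sigma\in\Aut(k[[t]])$ of finite order, let
\[
	L_\sigma:=k(t,\sigma(t),\sigma^2(t),\ldots)\subseteq k((t)).
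\]

\begin{definition}[{\cite[Definition~1.1]{BCPS}}]
The automorphism $\sigma$ is \defi{almost rational} if $L_\sigma/k(t)$ is an Artin--Schreier extension of degree $p$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{BCPS} when $k$ is perfect}]
\label{T:main}
\hfill
\begin{enumerate}[\upshape (a)]
\item
Let $p=2$ and $b\in k$. Let $\beta=\beta(t)$ be the element of $tk[[t]]$ with $\wp(\beta)=t^3+(b^2+b+1)t^2$. Then
\begin{equation}
\label{E:sigma_b}
	\sigma_b(t):=\frac{b^2t+(b+1)t^2+\beta}{b^2+t^2}
\end{equation}
defines an almost rational automorphism of $k[[t]]$ of order~$4$.
\item
If $\sigma\in\Aut(k[[t]])$ is almost rational of order $p^n$ with $n\ge2$, then $p=n=2$, and the set of $b\in k$ for which $\sigma$ is conjugate to $\sigma_b$ is exactly one coset of $\wp(k)$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

The proof in~\cite[\S5]{BCPS}, which is the only one we know of, compares two bounds for the genus of $L_\sigma$. The upper bound is an inequality of Castelnuovo type from~\cite{poonen}. The lower bound combines the Hurwitz formula, the Hasse--Arf theorem, and restrictions on ramification breaks that come from local class field theory. Together they force $p=n=2$ and genus~$1$. The proof continues by putting the elliptic curve in Weierstrass form, obtaining \eqref{E:sigma_b} by means of a translation on the curve, and constructing equivariant isomorphisms between completions of different curves.

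Conjugacy classes of elements of order $p^n$ have also been studied with Witt vectors by Jean~\cite{jean}, with local class field theory by Lubin~\cite{lubin}, and with Harbater--Katz--Gabber curves by Kontogeorgis and Tsouknidas~\cite{KT}. Byszewski, Cornelissen and Tijsma~\cite{BCT} and Keating~\cite{keating} describe examples over $\F_2$ and $\F_4$ by automata.

\subsection{The method}

We replace the genus by the order of vanishing of $\tau(t)-t$, where $\tau=\sigma^{p^{n-1}}$. Counting poles shows that this order is at most $2p$. Applying $\sigma-1$ repeatedly to a solution of $\tau(z)=z+1$ shows that it is at least $p^n-p+2$. Hence $p^n=4$ (Section~\ref{S:degree}). The same element $z$ then gives the classification: if $w=\sigma(z)+z$, then one can take for $b$ the constant term of
\[
	\frac{z^2+z}{w^2+w}+w.
\]
Both existence and uniqueness of $b$ are read off from one equation, which records how this expression depends on $z$ (Section~\ref{S:order 4}).

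Apart from basic Galois theory, we quote only Hensel's lemma and the fact that a function on a curve has as many zeros as poles.

\section{Automorphisms of $p$-power order}

This section fixes notation and proves three standard facts. Let $K:=k((t))$, with its $t$-adic valuation $v$. Each $\rho\in\Aut(k[[t]])$ extends to $K$, preserves $v$, and acts by $f(t)\mapsto f(\rho(t))$. Every element of valuation $1$ is $\rho(t)$ for a unique $\rho$. The \defi{depth} of $\rho\ne1$ is $v(\rho(t)-t)-1$.

\begin{lemma}
\label{L:basic}
Let $\rho\in\Aut(k[[t]])$ have depth $m$ and order $q>1$, a power of $p$.
\begin{enumerate}[\upshape (a)]
\item\label{I:fixed}
The fixed field $K^\rho$ is $k((\pi))$ for some $\pi$ with $v(\pi)=q$. In particular, the valuations of its nonzero elements are the multiples of $q$.
\item\label{I:raise}
For $f\in K^\times$ we have $v(\rho(f)-f)>v(f)$. If $p\nmid v(f)$, then $v(\rho(f)-f)=v(f)+m$.
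\item\label{I:z}
If $q=p$, then some $z\in K$ satisfies $\rho(z)=z+1$ and $v(z)=-m$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item
Let $\pi:=\prod_{i=0}^{q-1}\rho^i(t)$. Then $k((\pi))\subseteq K^\rho$, and $K$ has degree $q$ over both fields.
\item
The coefficient of $t$ in $\rho(t)$ is a $q$th root of unity, so it is $1$. Thus $m\ge1$ and $\rho(t)=t(1+ct^m+\cdots)$ with $c\ne0$. It follows that $\rho(t^r)-t^r=rc\,t^{r+m}+\cdots$ for every $r\in\Z$. Apply this to each term of $f$.
\item
Since $\rho-1\ne0$ and $(\rho-1)^p=0$, there is $y\in K$ such that $\rho(y)-y$ is nonzero and fixed by $\rho$. Then $y/(\rho(y)-y)$ is a solution of $\rho(z)=z+1$. All solutions have negative valuation by~\eqref{I:raise}, so we may choose one with $v(z)$ maximal. Then $p\nmid v(z)$: otherwise, by~\eqref{I:fixed}, adding a suitable element of $K^\rho$ would increase $v(z)$. Now~\eqref{I:raise} gives $0=v(z)+m$.\qedhere
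\end{enumerate}
\end{proof}

The choice of $z$ in~\eqref{I:z} is the usual one in the classification of elements of order $p$; see \cite[Appendix]{klopsch} and \cite[\S2.4]{BCPS}.

\section{Ramification and degree}
\label{S:degree}

\begin{proposition}
\label{P:bounds}
Let $\sigma\in\Aut(k[[t]])$ have order $p^n>1$, and let $m$ be the depth of $\tau:=\sigma^{p^{n-1}}$.
\begin{enumerate}[\upshape (a)]
\item\label{I:lower}
We have $m\ge p^n-p+1$.
\item\label{I:upper}
If $d:=[L_\sigma:k(t)]$ is finite, then $m\le 2d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item
Let $\Delta:=\sigma-1$ and $N:=p^{n-1}$, so that $\Delta^N=\tau-1$. By Lemma~\ref{L:basic}\eqref{I:z} there is $z\in K$ with $\Delta^Nz=1$ and $v(z)=-m$. By Lemma~\ref{L:basic}\eqref{I:raise},
\[
	-m=v(z)<v(\Delta z)<\cdots<v(\Delta^Nz)=0.
\]
For $1\le j\le N$ we have $(\tau-1)\Delta^jz=\Delta^j1=0$, so $p$ divides $v(\Delta^jz)$ by Lemma~\ref{L:basic}\eqref{I:fixed}. Hence $-m<v(\Delta z)\le-p(N-1)$.
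\item
The field $L_\sigma$ is a function field in one variable with constant field $k$, and $v$ defines a place of it with uniformizer $t$. For $f\in L_\sigma-k$, the divisor of zeros and the divisor of poles of $f$ both have degree $[L_\sigma:k(f)]$ \cite[Theorem~1.4.11]{stichtenoth}. Since $\tau$ is an automorphism of $L_\sigma$, each of $t$ and $\tau(t)$ has a divisor of poles of degree $d$. So the divisor of poles of $\tau(t)-t$ has degree at most $2d$. This function has a zero of order $m+1$ at $v$, and therefore $m+1\le2d$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}
\label{C:order 4}
If $n\ge2$ and $d\le p$, then $p=n=2$ and $m=3$.
\end{corollary}

\begin{proof}
We have $p^2-p+1\le p^n-p+1\le m\le2p-1$. The outer terms give $(p-1)(p-2)\le0$. Thus $p=2$, and all four terms equal $3$.
\end{proof}

\begin{remark}
The argument for~\eqref{I:upper} is the classical way to bound the number of fixed points of an automorphism of a curve \cite[\S V.1]{FK}. Following valuations under powers of $\sigma-1$, as in~\eqref{I:lower}, goes back at least to Sen~\cite{sen}. The inequality in~\eqref{I:lower} is not new. The description of ramification breaks recalled in \cite[\S3.4]{BCPS} gives the sharp bound $m\ge(p^{2n-1}+1)/(p+1)$, which agrees with ours for $n\le2$.
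\end{remark}

\begin{remark}
For $n=2$, Proposition~\ref{P:bounds} gives $d\ge1+(p-1)p/2$. The comparison of genera in \cite[\S5.1]{BCPS} gives $d\ge1+(p-1)\sqrt{p/2}$.
\end{remark}

\section{Automorphisms of order $4$}
\label{S:order 4}

Until the proof of Theorem~\ref{T:main}, we assume that $p=2$.

\subsection{An invariant}

\begin{definition}
Let $\sigma\in\Aut(k[[t]])$ have order $4$. An element $z\in K$ is \defi{adapted} to $\sigma$ if $\sigma^2(z)=z+1$ and $v(z)=-3$.
\end{definition}

By Lemma~\ref{L:basic}\eqref{I:fixed}, the ring $R:=k[[t]]^\sigma$ is a complete discrete valuation ring with residue field $k$, and
\begin{equation}
\label{E:gap}
	\text{every element of $K^\sigma$ of valuation greater than $-4$ lies in $R$.}
\end{equation}
Let $z$ be adapted to $\sigma$, and put $w:=\sigma(z)+z$. Then
\begin{equation}
\label{E:action}
	\sigma(z)=z+w,\qquad\sigma(w)=w+1.
\end{equation}
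Lemma~\ref{L:basic}\eqref{I:raise} gives $-3<v(w)<0$, and $v(w)$ is even because $\sigma^2$ fixes $w$. So $v(w)=-2$. Define
\[
	B_z:=\frac{\wp(z)}{\wp(w)}+w,\qquad\text{so that}\qquad\wp(z)=\wp(w)(w+B_z).
\]
By~\eqref{E:action}, $\sigma$ fixes $\wp(w)$ and adds $1$ to each of the two summands of $B_z$. Both summands have valuation $-2$, so $B_z\in R$ by~\eqref{E:gap}. Let $B_z(0)\in k$ be its constant term.

\begin{lemma}
\label{L:change}
Let $z$ be adapted to $\sigma$. For $b\in k$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item\label{I:exists}
Some $z'$ adapted to $\sigma$ has $B_{z'}=b$.
\item\label{I:congruent}
We have $b\equiv B_z(0)\pmod{\wp(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f,h\in R$, then $z':=z+fw+h$ is adapted, and $w':=\sigma(z')+z'$ equals $w+f$. Every adapted $z'$ has this form. Indeed, $f:=w'+w$ and $h:=z'+z+fw$ are fixed by $\sigma$, by~\eqref{E:action}, and so they lie in $R$ by~\eqref{E:gap}.

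Let $u:=\wp(w)$. Then $u^{-1}$ lies in the maximal ideal of $R$, and
\begin{align*}
	\wp(z')&=u(w+B_z)+f^2u+\wp(f)w+\wp(h),\\
	\wp(w')(w'+b)&=(u+\wp(f))(w+f+b).
\end{align*}
Adding these and dividing by $u$, we find that $B_{z'}=b$ if and only if
\begin{equation}
\label{E:key}
	\wp(f)+B_z+b+u^{-1}\bigl((f+b)\wp(f)+\wp(h)\bigr)=0.
\end{equation}
Modulo the maximal ideal of $R$, this reads $\wp(f(0))=B_z(0)+b$. Thus \eqref{I:exists} implies~\eqref{I:congruent}. Conversely, assume~\eqref{I:congruent} and take $h=0$. Then \eqref{E:key} is a polynomial equation for $f$ over $R$ whose reduction has a root in $k$ and has derivative $1$. By Hensel's lemma it has a root in $R$.
\end{proof}

\subsection{The explicit formula}

We now show that $\sigma$ takes the form~\eqref{E:sigma_b} once $B_z$ is constant. Fix $b\in k$, and let $e:=b^2+b+1$.

\begin{lemma}
\label{L:formula}
Suppose that $z$ is adapted to $\sigma$ and that $B_z=b$. Then $x:=(z+bw)/w^2$ has valuation $1$, and
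\[
	\sigma(x)=\frac{b^2x+(b+1)x^2+\beta(x)}{b^2+x^2}.
\]
\end{lemma}

\begin{proof}
We have $v(x)=-3+4=1$. With $s:=1/w$, substituting $z=xw^2+bw$ gives the identity
\begin{equation}
\label{E:Q}
	\wp(z)+\wp(w)(w+b)=w^4Q(x,s),\qquad\text{where}\quad Q(x,s):=(x+e)s^2+s+x^2.
\end{equation}
So $Q(x,s)=0$. Multiplying by $x+e$ yields $\wp((x+e)s)=x^3+ex^2$. Since $v(s)>0$, this means that $\beta(x)=(x+e)s$. Also, \eqref{E:action} gives
\[
	\sigma(x)=\frac{xw^2+w+b}{(w+1)^2}=\frac{x+s+bs^2}{1+s^2}.
\]
It remains to cross-multiply. Using $e+b+1=b^2$ and $(b+1)e=b^3+1$, we get
\begin{align*}
	&(x+s+bs^2)(b^2+x^2)+(1+s^2)\bigl(b^2x+(b+1)x^2+(x+e)s\bigr)\\
	&\qquad=(x+e)s^3+(x^2+b^2x+b^3)s^2+(x^2+x+b+1)s+x^2(x+b+1)\\
	&\qquad=(s+x+b+1)\,Q(x,s)=0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{L:existence}
Formula~\eqref{E:sigma_b} defines an almost rational automorphism $\sigma_b$ of order $4$, and some $z$ adapted to $\sigma_b$ has $B_z=b$.
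\end{lemma}

\begin{proof}
We reverse the substitution above. Put
\[
	s:=t^2/(1+\beta),\qquad w:=1/s,\qquad z:=tw^2+bw,
\]
so that $v(w)=-2$ and $v(z)=-3$. From $\beta(1+\beta)=t^2(t+e)$ we get $(t+e)s=\beta$, so $Q(t,s)=(\beta+1)s+t^2=0$. By the identity~\eqref{E:Q},
\[
	\wp(z)=\wp(w)(w+b).
\]
Since $v(z)$ is odd, this is the minimal equation of a generator $z$ of the quadratic extension $K/k((s))$. The equation still holds with $(w+1,z+w)$ in place of $(w,z)$. Hence the involution $s\mapsto s/(1+s)$ of $k((s))$, which sends $w$ to $w+1$, extends to an automorphism $\sigma$ of $K$ with $\sigma(z)=z+w$. For $f,g\in k((s))$, parity shows that $f+gz$ and its image under $\sigma$ both have valuation $\min(v(f),v(g)-3)$. So $\sigma\in\Aut(k[[t]])$.

As $\sigma^2$ fixes $k((s))$ pointwise and sends $z$ to $z+1$, the order of $\sigma$ is $4$, and $z$ is adapted with $B_z=b$. Lemma~\ref{L:formula} applies with $x=t$ and shows that $\sigma(t)$ is given by~\eqref{E:sigma_b}.

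The field $k(t,\beta)=k(w,z)$ is stable under $\sigma$, and $\beta\in k(t,\sigma(t))$ by~\eqref{E:sigma_b}. Thus $L_\sigma=k(t,\beta)$. Finally, $\beta\notin k(t)$, because $\wp(\beta)$ has a pole of odd order at $t=\infty$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part~(a) is contained in Lemma~\ref{L:existence}. Let $\sigma$ be as in~(b). By Corollary~\ref{C:order 4}, $p=n=2$ and $\sigma^2$ has depth $3$. By Lemma~\ref{L:basic}\eqref{I:z}, some $z$ is adapted to $\sigma$.

We claim that $\sigma$ is conjugate to $\sigma_b$ if and only if some $z'$ adapted to $\sigma$ has $B_{z'}=b$. Given such a $z'$, let $x$ be the uniformizer attached to it by Lemma~\ref{L:formula}. That lemma says that the automorphism $\varphi\colon t\mapsto x$ satisfies $\sigma\varphi=\varphi\sigma_b$. Conversely, if $\sigma=\varphi\sigma_b\varphi^{-1}$, take for $z'$ the image under $\varphi$ of the element provided by Lemma~\ref{L:existence}. This proves the claim.

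By Lemma~\ref{L:change}, $\sigma$ is therefore conjugate to $\sigma_b$ exactly when $b\in B_z(0)+\wp(k)$.
\end{proof}

\begin{remark}
The coordinates used in this section are known ones. Formula~\eqref{E:action} is addition of $1$ to the Witt vector $(w,z)$, as in \cite{jean} and \cite[\S2]{BCT}. Replacing $z$ by $z+bw$ turns $\wp(z)=\wp(w)(w+b)$ into the curve $E_{0,b}$ of \cite[\S5.2]{BCPS}, and $x$ is the uniformizer chosen there. The idea of perturbing $w$ by an invariant series also appears there. What shortens the argument is to perturb $z$ by $fw+h$ with $f$ and $h$ invariant. This preserves~\eqref{E:action}, so there is no equivariance to check, and \eqref{E:key} both produces the normal form and decides when two normal forms are conjugate.
\end{remark}

\end{document}
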